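\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Random Hinge Chains and Exact Ratios for Convex Chasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online version of the shortest path through an ordered list of hinges. Random chains of hinges show
that the optimal competitive ratio in $\ell_1^d$ is exactly $d$ for chasing convex bodies and exactly $d+1$ for
chasing convex functions. For chasing lines in Euclidean space, the optimal ratio does not depend on the
dimension and lies between $1.6679$ and $2$. The previous bounds were $1.5358$ and $3$.
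\end{abstract}

\section*{Introduction}

Borcea and Streinu \cite{BS} proved that the maximum reach of a hinged chain equals the minimum length of a
polygonal arc which meets the hinges in their natural order. Every position of the chain bounds the length of
such arcs from below, and the shortest arc is a ``red line'' which becomes straight when the chain is suitably
unfolded. We apply both halves of this idea to a problem in which the hinges are disclosed one at a time.

\medskip \noindent
A player starts at the origin $x_0=0$ of a $d$-dimensional normed space $X$. In {\em convex body chasing}
\cite{FL}, the player receives non-empty compact convex sets $K_1,\dots,K_T$, must choose $x_t\in K_t$ before
seeing $K_{t+1}$, and pays $\sum\|x_t-x_{t-1}\|$. In {\em convex function chasing}, the requests are convex
functions $f_t\geq 0$, the point $x_t$ is unrestricted, and $\sum f_t(x_t)$ is added to the cost. A strategy is
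{\em $c$-competitive} if it never pays more than $c$ times the least cost possible in hindsight. We write
$\rho(X)$ and $\rho^f(X)$ for the infimum of such $c$ in the two problems. In {\em line chasing} the requests are
lines of a Euclidean space. In $\R^3$ this is the online form of the minimum problem of \cite{BS}, with a free
end-point.

\medskip \noindent
Friedman and Linial \cite{FL} proved $\rho(\ell_2^d)\geq\sqrt d$ and conjectured that the ratio is finite, which
was confirmed in \cite{BLLS}. Linear upper bounds followed in \cite{AGGT,S}. The one result we quote for use is
Sellke's \cite[Theorem 1.1]{S}: for every $d$-dimensional normed space,
\begin{equation}\label{Sellke}
\rho(X)\leq d,\qquad \rho^f(X)\leq d+1 .
\end{equation}
Christianson \cite{C} has recently given a lower bound of order $d$ in every norm, so the remaining question is
that of the exact values. To our knowledge, these were known in two cases only: $\rho(\ell_\infty^d)=d$, by
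requesting faces of a cube \cite{S}, and $\rho^f(\R)=2$ \cite{BGKPSS,AS}. In particular, the ratio for functions
was not known for any norm in any dimension $d\geq2$.

\medskip \noindent
We settle both problems for the $\ell_1$ norm, which is the cost of changing $d$ quantities that are paid for
separately.

\medskip \noindent
{\bf Exact Ratio Theorem:}\ {\em For every $d\geq 1$, we have $\rho(\ell_1^d)=d$ and $\rho^f(\ell_1^d)=d+1$.}

\medskip \noindent
In the Euclidean case we do not obtain exact values, but we improve the bounds on both sides. For line chasing,
the ratio $28.53$ of \cite{FL} was lowered to $3$, in every dimension, by Bienkowski et al. \cite{BBCCJK}, who
also proved the lower bound $1.5358$. In the plane, Sellke's strategy has ratio $2$. For requests of dimension
$k$, the reduction of Argue, Gupta and Guruganesh \cite{AGG}, combined with (\ref{Sellke}), gives $2k+1$.

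\medskip \noindent
{\bf Euclidean Theorem:}\ {\em Let $1\leq k<d$. The optimal ratio for chasing $k$-dimensional affine subspaces of
$\ell_2^d$ lies between $1+k/\sqrt3$ and $1+k$. For lines, it is the same for all $d\geq2$ and lies between
$1.6679$ and $2$.}

\medskip \noindent
Section 1 describes the construction common to all our lower bounds. Section 2 treats the $\ell_1$ norm, and
Sections 3 and 4 the Euclidean norm. The last section records some extensions and what remains open.

\section{Reach and tension of a random chain}

\begin{definition}
A {\em random chain} in $X$ consists of a finite probability space, a filtration $\F_1\subset\dots\subset\F_T$,
and $\F_t$-measurable variables $\nu_t\in X^*$, $b_t\in\R$. Its {\em forces}, {\em tension} and {\em reach} are
$$ z_t=\E\Big[\sum_{s\geq t}\nu_s\ \Big|\ \F_t\Big],\qquad Z=\max\|z_t\|_*,\qquad V=\E\sum_t b_t, $$
the maximum being taken over all times and outcomes.
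\end{definition}

\noindent
A chain can be read as a sequence of requests in two ways. In the {\em rigid} reading, we assume $\nu_t\neq0$ and
request the hyperplanes $H_t=\{x:\ip{\nu_t}{x}=b_t\}$. In the {\em elastic} reading, we request the functions
$f_t(x)=|b_t-\ip{\nu_t}{x}|$. In either reading, $C$ will denote the expectation of the least cost in hindsight.

\begin{proposition}\label{reach}
If $Z\leq1$, every online strategy has expected cost at least $V$, in either reading.
\end{proposition}

\noindent
{\em Proof:}\ Put $z_{T+1}=0$, so that $\nu_t=z_t-\E[z_{t+1}|\F_t]$. Since $x_t$ is $\F_t$-measurable and
$x_0=0$,
$$ \E\sum_t\ip{\nu_t}{x_t}=\E\sum_t\ip{z_t-z_{t+1}}{x_t}=\E\sum_t\ip{z_t}{x_t-x_{t-1}}
\leq\E\sum_t\|x_t-x_{t-1}\| . $$
It remains to add the terms $b_t-\ip{\nu_t}{x_t}$. They vanish in the rigid reading and are at most $f_t(x_t)$ in
the elastic one. \hfill$\Box$

\medskip \noindent
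{\bf Remark:}\ Suppose $X$ is Euclidean and nothing is random. The $H_t$ are then the hinges of a flat
panel-and-hinge chain in $X\times\R$. Put this chain in any position, and project the unit normal of the last
panel on the other panels. Read in the flat position, consecutive projections differ by a vector $\nu_t$ normal
to $H_t$, and $V$ is the signed distance from the origin to the hyperplane of the last panel. Thus Proposition
\ref{reach} is the inequality ``reach $\leq$ length'' of \cite{BS}, except that against an online player the
balance at each hinge is needed only in conditional mean. Multipliers of this kind are familiar in stochastic
programming \cite{RW}.

\medskip \noindent
Let $\lambda(X)$ and $\lambda^f(X)$ be the supremum of $V/C$ over chains with $Z\leq1$ and $V>0$, in the rigid
and the elastic reading respectively. Note that $V>0$ implies $C>0$. By Proposition \ref{reach},
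\begin{equation}\label{lower}
\rho(X)\geq\lambda(X),\qquad \rho^f(X)\geq\lambda^f(X).
\end{equation}
To make the rigid requests compact, intersect them with a ball which contains an optimal arc for each of the
finitely many outcomes. This leaves $C$ unchanged and only restricts the player.

\medskip \noindent
In the rigid reading we may divide all $(\nu_t,b_t)$ by $Z$ without changing the requests, so that
$\lambda(X)\geq V/(ZC)$ for any chain with $V>0$. The one-term chains $(\nu_1,b_1)=(1,1)$ in $\R$ and $(0,1)$ in
the zero space give
\begin{equation}\label{base}
\lambda(\R)\geq1,\qquad \lambda^f(\{0\})\geq1 .
\end{equation}

\subsection{Closing up}

The next lemma holds in both readings. A {\em closed arc} is a solution in hindsight which serves all requests
and then returns to the origin, the return being included in its cost.

\begin{lemma}\label{closing}
Suppose some chain in $X$ has $Z\leq1$ and $V/C=\lambda>0$, and let $\eta>0$. Then there is a chain in $X$ with
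tension at most $1$, reach $\lambda$ and $\E\sum\nu_t=0$, which has a closed arc whose cost $\Lambda$ satisfies
$\E|\Lambda-1|\leq\eta$.
\end{lemma}

\noindent
{\em Proof:}\ Choose an optimal arc for each sequence of requests of the given chain. Take $M$ independent copies
of the chain. Reflect each one in the origin ($\nu_t\mapsto-\nu_t$), together with its arc, with probability
$1/2$. The coin is revealed with the first request of the copy. The end-points $e_i$ of the $M$ arcs are then
independent, bounded and of mean zero, and the normals of each copy have a sum of mean zero.

Present the copies in succession, translating the $i^{th}$ by $a_i=e_1+\dots+e_{i-1}$. This vector is known when
the copy begins, and the translation replaces $b_t$ by $b_t+\ip{\nu_t}{a_i}$. Later copies contribute nothing to
the forces, so the tension is at most $1$. Since $a_i$ is independent of the $i^{th}$ copy, the reach is $MV$.

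The translated arcs fit end to end, and we close them at the cost $\|e_1+\dots+e_M\|$. By the law of large
numbers, the total cost divided by $MC$ tends to $1$ in mean. Take $M$ large and divide all $b_t$ by $MC$. This
homothety divides the reach and all costs by $MC$. \hfill$\Box$

\subsection{Cones over a chain}

Fix a chain given by Lemma \ref{closing}, and let $B$ be the largest value of $\sum|b_t|$. We use it to build a
chain in $X\times\R$, with coordinates $(x,y)$.

\medskip \noindent
Let $0<q\leq1/2$, and let $(\sigma_i)$ be the stationary Markov chain of signs $\pm1$ which changes sign with
probability $q$ at each step. Let $\alpha>0$, and let the {\em pivot} $p_i\in\R$ be a function of
$\sigma_1,\dots,\sigma_i$. The new chain has $n$ blocks. At the start of block $i$ we reveal $\sigma_i$. We then
run an independent copy of the fixed chain, replacing each equation $\ip{\nu_t}{x}=b_t$ by
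\begin{equation}\label{cone}
\ip{\nu_t}{x}=\alpha\,\sigma_i(p_i-y)\,b_t .
\end{equation}
The new normal is $(\nu_t,\alpha\sigma_ib_t)$, and the new constant term is $\alpha\sigma_ip_ib_t$. All
hyperplanes of the block pass through the apex $(0,p_i)$.

\medskip \noindent
Consider a force during block $i$. As $\E\sum\nu_t=0$, its first component is the force $z_t$ of the current
copy. The current block contributes at most $\alpha B$, in absolute value, to the second component. Block $i+j$
contributes $\alpha\lambda(1-2q)^j\sigma_i$. Summing the geometric series gives:

\begin{lemma}\label{forces}
The forces of the chain (\ref{cone}) have the form $(z,\zeta)$, with
$$ \|z\|_*\leq1,\qquad |\zeta|\leq\alpha\Big(B+\frac{\lambda}{2q}\Big), $$
and its reach is $\alpha\lambda\sum_{i=1}^n\E[\sigma_ip_i]$.
\end{lemma}

\subsection{A walk between two walls}

Let $N\geq2$ be an integer, and write $[j]=\max(-N,\min(j,N))$. The solutions in hindsight will be governed by
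the walk $D_i=[D_{i-1}+\sigma_i]$. We put
$$ S=2N-1+\frac1q . $$

\begin{lemma}\label{walk}
The Markov chain $(D_i,\sigma_i)$ has the following stationary law. The sign $\sigma_i$ is uniform.
Independently of it, $\sigma_iD_i$ takes each value $j$ with $-N<j<N$ with probability $1/S$, and the value $N$
with probability $1/(qS)$. Under this law, $D_i\neq D_{i-1}$ has probability $2N/S$.
\end{lemma}

\noindent
{\em Proof:}\ By symmetry it suffices to consider $Y=\sigma_iD_i\in\{1-N,\dots,N\}$. It moves to $\min(Y+1,N)$
with probability $1-q$, and to $1-Y$ with probability $q$. Give weight $1/q$ to $N$ and weight $1$ to the other
states. After one step, a state strictly between $1-N$ and $N$ has weight $(1-q)+q=1$. The state $1-N$ has weight
$q\cdot\frac1q=1$, and the state $N$ has weight $(1-q)+q+\frac{1-q}{q}=\frac1q$. The walk stands still exactly
when $Y=N$ and the sign does not change, which has probability $(1-q)/(qS)=1-2N/S$. \hfill$\Box$

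\section{The exact ratios in $\ell_1^d$}

We write $X\oplus_1\R$ for $X\times\R$ with the norm $\|x\|+|y|$. The dual norm is $\max(\|z\|_*,|\zeta|)$.

\begin{theorem}\label{plus-one}
For $X\neq\{0\}$ we have $\lambda(X\oplus_1\R)\geq\lambda(X)+1$. For every $X$ we have
$\lambda^f(X\oplus_1\R)\geq\lambda^f(X)+1$.
\end{theorem}

\noindent
{\em Proof:}\ The argument is the same in both readings. Let $\lambda>0$ be the ratio $V/C$ of a chain in $X$
with $Z\leq1$, and apply Lemma \ref{closing}. For large $N$, form the chain (\ref{cone}) with
$$ p_i=\sigma_i,\qquad \alpha=\frac1N,\qquad \frac1{2q}=\frac{N-B}{\lambda} . $$
By Lemma \ref{forces}, its tension is at most $1$ and its reach is $n\lambda/N$.

\medskip \noindent
In hindsight, we serve block $i$ at a constant height $y_i=\pm1$, starting and ending at $(0,y_i)$. If
$y_i=\sigma_i$, we stay at the apex and pay nothing. If $y_i=-\sigma_i$, the requests at that height are those of
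the fixed chain scaled by $2/N$. We follow its closed arc, scaled in the same way, and pay $2\Lambda/N$. A change
of height costs $2$. The heights will be chosen independently of the copies of the fixed chain, so that
\begin{equation}\label{two-state}
C\leq1+(1+\eta)\,\E\min_{y_1,\dots,y_n}\Big(\frac2N\,\#\{i:y_i\neq\sigma_i\}+\sum_{i<n}|y_{i+1}-y_i|\Big).
\end{equation}

\medskip \noindent
We estimate this minimum by dynamic programming. Start the walk of Lemma \ref{walk} from its stationary law. For
$y=\pm1$, put $w_0(y)=1-yD_0/N\geq0$ and
$$ w_i(y)=\min_{y'=\pm1}\Big(w_{i-1}(y')+\frac2N\,{\bf 1}[y'\neq\sigma_i]+|y-y'|\Big). $$
The minimum in (\ref{two-state}) is at most $\min_yw_n(y)$. We claim that
$$ w_i(y)=a_i-\frac{yD_i}{N},\qquad\mbox{where}\quad a_i=1+\frac1N\,\#\{1\leq l\leq i:D_l\neq D_{l-1}\}. $$
Suppose this holds for $i-1$, write $a=a_{i-1}$ and $D=D_{i-1}$, and assume by symmetry that $\sigma_i=1$. Then
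$$ w_i(1)=a-\frac DN,\qquad w_i(-1)=\min\Big(a+\frac{D+2}{N},\ a-\frac DN+2\Big). $$
If $D<N$, the first entry is the minimum, so $a$ increases by $1/N$ and $D$ by $1$. If $D=N$, the second entry is
the minimum, and nothing changes. This proves the claim.

\medskip \noindent
Hence $\min_yw_n(y)\leq a_n$, and $\E a_n=1+2n/S$ by Lemma \ref{walk}. As $n\to\infty$, the ratio of reach to
cost has lower limit at least
$$ \frac{\lambda S}{2N(1+\eta)}=\frac1{1+\eta}\Big(\lambda+1-\frac{B+\lambda/2}{N}\Big). $$
Let $N\to\infty$, then $\eta\to0$, and take the supremum over $\lambda$. \hfill$\Box$

\medskip \noindent
Starting from (\ref{base}), induction gives $\lambda(\ell_1^d)\geq d$ and $\lambda^f(\ell_1^d)\geq d+1$. Together
with (\ref{lower}) and (\ref{Sellke}), this establishes the

\medskip \noindent
{\bf Exact Ratio Theorem:}\ {\em For every $d\geq1$, we have $\rho(\ell_1^d)=d$ and $\rho^f(\ell_1^d)=d+1$. The
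lower bounds hold already for hyperplanes and for absolute values of affine functions.}

\medskip \noindent
{\bf Remarks:}\ (i)\ The requests do not depend on the moves of the player, and can be scaled at will. The lower
bounds therefore hold for randomized strategies as well, even if an additive constant is allowed in the
definition of competitiveness. The same is true in the next section.

\medskip \noindent
(ii)\ A gain of $1$ from combining two equally hard subproblems is known for ``unfair'' task systems on two
states \cite{BKRS,Se}, where each step of the recursion doubles the number of points. With the cones
(\ref{cone}), the two subproblems share the same coordinates, and a step costs one dimension.

\section{The red line on a cone}

Now let $X$ be Euclidean, give $X\times\R$ the Euclidean norm, and use the rigid reading. It is no longer best to
serve a block at constant height. The cone over a closed polygonal arc is a chain of planar panels hinged along
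rays, and we shall cross it along a segment of its unfolding.

\medskip \noindent
Fix $0<\beta<\pi/2$, and put $\alpha=\beta/N$ and $c_j=\cos j\alpha$ for $|j|\leq N$.

\subsection{Fronts}

A {\em front} is a vector $y=(y_{-N},\dots,y_N)$ with non-decreasing entries. One may think of $y_j$ as the point
where a red line meets the axis $\{0\}\times\R$, at the angle $j\alpha$ from the perpendicular. The mirror image
of $y$ is given by $y^*_j=-y_{-j}$. Define linear maps $R_+$ and $R_-$ by
$$ (R_+y)_j=y_N-\frac{c_{j+1}}{c_j}\,(y_N-y_{j+1})\quad(j<N),\qquad (R_+y)_N=y_N, $$
and $R_-y=(R_+y^*)^*$. Both take fronts to fronts, because $c_{j+1}/c_j$ is positive and decreases with $j$.

\begin{lemma}\label{red-line}
Let $y$ be a front, and consider a block (\ref{cone}) with sign $+1$ and pivot $y_N$. Let $|j|\leq N$ and
$r=y_N-y_{[j+1]}$. There is a path from $(0,y_{[j+1]})$ to $(0,(R_+y)_j)$ which meets the hyperplanes of the
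block in their order and has length at most
$$ r\,\frac{\sin\alpha}{c_j}+r\alpha\,|\Lambda-1| . $$
The mirror statement holds for sign $-1$ and pivot $y_{-N}$.
\end{lemma}

\noindent
{\em Proof:}\ If $r=0$, both ends are at the apex and we stay there. Suppose $r>0$, so that $j<N-1$. Let $\Gamma$
run along the closed arc in $X$. The ray from the apex with direction $(\alpha\Gamma,-1)$ starts and ends along
the axis, and it lies in the hyperplanes (\ref{cone}) one after the other. Radial projection on the unit sphere
does not increase lengths outside the unit ball, so the ray turns through a total angle of at most
$\alpha\Lambda$.

Put $\omega=\alpha\max(1,\Lambda)$, and parametrize the unit vector of the ray as $e(\tau)$,
$0\leq\tau\leq\omega$, with speed at most $1$. The map which sends the point with polar coordinates $(s,\tau)$ to
$(0,y_N)+s\,e(\tau)$ does not increase the lengths of curves.

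In these coordinates, follow the circle from $(r,0)$ to $(r,\omega-\alpha)$, and then the straight segment to
$(rc_{j+1}/c_j,\omega)$. The circular part has length at most $r\alpha|\Lambda-1|$. The segment and the apex form
a triangle with angles $\alpha$, $\frac\pi2-(j+1)\alpha$ and $\frac\pi2+j\alpha$. By the law of sines, the
segment has length $r\sin\alpha/c_j$. The path meets all the rays in order. \hfill$\Box$

\subsection{A front which is stationary in the mean}

Put $Q=\sum_{l=-N}^N(c_l-c_N)$, and define $q$ by
$$ \frac{1-q}{q}=\frac{Q}{c_N} . $$
As $N\to\infty$ we have $\alpha Q\to2(\sin\beta-\beta\cos\beta)$. Hence $q\leq1/2$ for large $N$, and
\begin{equation}\label{limits}
\frac{\alpha}{2q}\to\tan\beta-\beta,\qquad \alpha S\to2\tan\beta .
\end{equation}
For $-N\leq j\leq N+1$, let $u_j=\frac{2c_N}{Q}\sum_{l=j}^N(c_l-c_N)$. These numbers are non-increasing, with
$u_N=u_{N+1}=0$, and
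\begin{equation}\label{u}
u_j+u_{1-j}=2c_N,\qquad (1-q)(u_j-u_{j+1})=2q\,(c_j-c_N)\qquad(|j|\leq N).
\end{equation}

\begin{lemma}\label{mean-front}
The vector $m$ with entries $m_j=1-u_j/c_j$ is a front with $m_{\pm N}=\pm1$, and
$$ m=(1-q)\,R_+m+q\,(R_+m)^* . $$
\end{lemma}

\noindent
{\em Proof:}\ The end values follow from $u_N=0$ and $u_{-N}=2c_N$. The inequality $u_j/c_j\geq u_{j+1}/c_{j+1}$
is clear for $j<0$. For $0\leq j<N$ it is equivalent to
$$ (c_j-c_N)\,c_{j+1}\geq(c_j-c_{j+1})\sum_{l>j}(c_l-c_N). $$
This holds because the sum is at most $(N-j)c_{j+1}$, while $c_j-c_N\geq(N-j)(c_j-c_{j+1})$ by the concavity of
the cosine.

Next, $(R_+m)_j=1-u_{j+1}/c_j$ and $(R_+m)^*_j=-1+u_{1-j}/c_j$. The stated identity thus reads
$u_j=(1-q)u_{j+1}+q(2c_j-u_{1-j})$, which follows from (\ref{u}). \hfill$\Box$

\medskip \noindent
We can now choose the pivots. Let $y^0=m$ if $\sigma_1=1$, and $y^0=m^*$ otherwise. Put
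$$ y^i=R_{\sigma_i}y^{i-1},\qquad p_i=y^{i-1}_{\sigma_iN} . $$
Given $\sigma_i$, the front $y^i$ is independent of $\sigma_{i+1}$. Since $R_\pm$ are linear, Lemma
\ref{mean-front} gives, by induction on $i$,
\begin{equation}\label{means}
\E[\,y^{i-1}\,|\,\sigma_i=1\,]=m,\qquad \E[\,y^{i-1}\,|\,\sigma_i=-1\,]=m^* .
\end{equation}
In particular $\E[\sigma_ip_i]=1$, and the reach of the chain (\ref{cone}) is $n\alpha\lambda$.

\subsection{The length of the red line}

We trace a red line backwards. Draw an index $J_n$, using only $\sigma_{n+1}$ and independent randomness, so that
$(J_n,\sigma_{n+1})$ has the law of Lemma \ref{walk}. Put $J_{i-1}=[J_i+\sigma_i]$. The sequence of signs is
reversible, so every pair $(J_{i-1},\sigma_i)$ has this same law. We go from the origin to $(0,y^0_{J_0})$, at a
cost of at most $1$. We then cross block $i$ from $(0,y^{i-1}_{J_{i-1}})$ to $(0,y^i_{J_i})$, by Lemma
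\ref{red-line}.

\medskip \noindent
Condition on $\sigma_i=1$, the other case being symmetric. The index $J_{i-1}$ depends on later signs, the front
$y^{i-1}$ on earlier signs, and $\Lambda$ on the copy used in the block. These three are therefore independent.
Given $J_{i-1}=j$, the distance $r$ in Lemma \ref{red-line} has mean $1-m_j=u_j/c_j\leq2$, by (\ref{means}). If
$j<N$, then $J_i=j-1$. If $j=N$, then $r=0$. So the expected length within the block is at most
$$ \frac1S\sum_{j=1-N}^{N}\frac{u_j\sin\alpha}{c_jc_{j-1}}+2\alpha\eta
=\frac1S\sum_{j=1-N}^{N}u_j\big(\tan j\alpha-\tan(j-1)\alpha\big)+2\alpha\eta . $$
The difference of tangents is invariant under $j\mapsto1-j$. By (\ref{u}), we may replace each $u_j$ by $c_N$,
and the last sum telescopes to $2\sin\beta$. With Lemma \ref{forces}, we have
$$ V=n\alpha\lambda,\qquad C\leq1+n\Big(\frac{2\sin\beta}{S}+2\alpha\eta\Big),\qquad
Z^2\leq1+\alpha^2\Big(B+\frac{\lambda}{2q}\Big)^2 . $$
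In the quotient $V/(ZC)$, let $n\to\infty$, then $N\to\infty$ using (\ref{limits}), then $\eta\to0$. Finally, let
$\lambda$ tend to $\lambda(X)$. The outcome is:

\begin{proposition}\label{recursion}
The numbers $\lambda_d=\lambda(\ell_2^d)$ satisfy, for every $0<\beta<\pi/2$,
$$ \frac1{\lambda_{d+1}^2}\leq\frac{\cos^2\beta}{\lambda_d^2}+(\sin\beta-\beta\cos\beta)^2 . $$
\end{proposition}

\begin{corollary}\label{Euclid-lower}
We have $\lambda_2>1.6679$, and $\lambda_{k+1}\geq1+k/\sqrt3$ for all $k\geq1$.
\end{corollary}

\noindent
{\em Proof:}\ Recall that $\lambda_1\geq1$. For $\beta=1.11$ we have $0<\cos\beta<0.44467$ and
$0<\sin\beta-\beta\cos\beta<0.40213$. Hence $\lambda_2^{-2}<0.35945$, which gives the first claim.

For the second, write $\lambda=\lambda_d$ and choose $\beta$ with $\beta(\tan\beta-\beta)=\lambda^{-2}$. The
right-hand side in Proposition \ref{recursion} then equals $\sin^2\beta/(1+\lambda^2\beta^2)$. The Laurent series
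of $\sin^{-2}\beta$ begins with $\beta^{-2}+\frac13$ and has non-negative coefficients. Therefore
$$ \lambda_{d+1}^2\geq(\lambda^2\beta^2+1)\Big(\frac1{\beta^2}+\frac13\Big)\geq\Big(\lambda+\frac1{\sqrt3}\Big)^2, $$
by the Cauchy--Schwarz inequality. \hfill$\Box$

\medskip \noindent
Hyperplanes of $\ell_2^{k+1}$ are $k$-dimensional affine subspaces of $\ell_2^d$ for every $d>k$. Proposition
\ref{reach} thus gives the lower bounds in the Euclidean Theorem.

\section{Turning about the last hinge}

We turn to strategies in Euclidean space $\R^d$. The requests will be non-empty closed convex sets $K_t$, each
contained in a $k$-dimensional affine subspace $a_t+E_t$, with $1\leq k<d$. We put $K_0=\{0\}$ and $a_0=0$, with
any $E_0$.

\medskip \noindent
For $x\in K_t$, let $W_t(x)$ be the least length of an arc from the origin to $x$ which meets $K_1,\dots,K_{t-1}$
in order. This is the {\em work function}. It is continuous, it satisfies $W_t(x)\geq\|x\|$, and its minimum is
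the optimal cost up to time $t$.

\subsection{Requests of dimension $k$}

The strategy will use Sellke's functional Steiner point \cite{S}, computed in a $(k+1)$-dimensional panel through
$E_t$. The point does not change when the panel turns about $E_t$, and we use this freedom to make the panel
contain the direction of the player's move.

\medskip \noindent
For $\|v\|\leq1$, put
$$ h_t(v)=\inf_{x\in K_t}\big(W_t(x)-\ip vx\big). $$
This function is concave, bounded and upper semicontinuous. We have $h_0=0$, and $h_t\geq h_{t-1}$ because
$\ip{v}{x-x'}\leq\|x-x'\|$. If $P_t$ is the orthogonal projection on $E_t$, then
$$ h_t(v)=g_t(P_tv)-\ip{v}{a_t}, $$
where $g_t(v)=\inf_{x\in K_t}(W_t(x)-\ip{v}{x-a_t})$ on the unit ball of $E_t$.

\medskip \noindent
For a linear subspace $G$ of dimension $k+1$, let $\int_G$ denote the average over the unit sphere of $G$, with
variable $\theta$. Choose any such $G$ containing $E_t$, and define
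$$ \Phi_t=\int_Gg_t(P_t\theta),\qquad s_t=a_t-(k+1)\int_Gg_t(P_t\theta)\,P_t\theta . $$
Neither quantity depends on $G$.

\medskip \noindent
We check that $s_t\in K_t$. By symmetry, the factor $P_t\theta$ after $g_t(P_t\theta)$ may be replaced by
$\theta$. The divergence theorem then shows that $s_t$ is the average of $a_t-\nabla g_t(P_tv)$ over the unit
ball of $G$. It applies by integration along chords, on each of which $g_t\circ P_t$ is concave and continuous,
with uniformly bounded variation. For $\|v\|<1$ the infimum defining $g_t(v)$ is attained, and where $g_t$ is
differentiable the minimizer is $a_t-\nabla g_t(v)$. So $s_t$ is an average of points of $K_t$.

\begin{lemma}\label{panel}
Let $G$ be any linear subspace of dimension $k+1$, and let $z\in G$ with $\|z\|\leq1$. Then
$$ \int_Gh_t(\theta)\,(1+\ip z\theta)\ \geq\ \Phi_t-\frac{\ip{z}{s_t}}{k+1}, $$
with equality if $G\supset E_t$.
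\end{lemma}

\noindent
{\em Proof:}\ We omit the index $t$. For a linear map $L:G\to E$ of norm at most $1$, put
$$ I(L)=\int_Gg(L\theta)\,(1+\ip z\theta)+\frac{\ip{Lz}{s-a}}{k+1} . $$
Since $\int_G\ip\theta a(1+\ip z\theta)=\ip za/(k+1)$ and $s-a\in E$, the inequality to be proved is
$I(P|_G)\geq\Phi$.

Suppose first that $LL^*$ is the identity of $E$. This is the case for $L=P|_G$ when $G\supset E$. Then $L\theta$
has the distribution used to define $\Phi$ and $s$. By symmetry along the kernel of $L$,
$$ \int_Gg(L\theta)\,\theta=L^*\int_Gg(L\theta)\,L\theta=-\frac{L^*(s-a)}{k+1}, $$
and therefore $I(L)=\Phi$.

Every $L$ of norm at most $1$ is a convex combination of maps of this kind, since its vector of singular values
is a convex combination of vectors with entries $\pm1$. The function $I$ is concave, because $g$ is concave and
$1+\ip z\theta\geq0$. Hence $I(L)\geq\Phi$. \hfill$\Box$

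\begin{theorem}\label{flats}
The strategy $x_t=s_t$ is $(k+1)$-competitive, in every dimension $d$.
\end{theorem}

\noindent
{\em Proof:}\ Let $z$ be a unit vector with $\ip{z}{s_t-s_{t-1}}=\|s_t-s_{t-1}\|$, and let $G$ contain $E_t$ and
$z$. By Lemma \ref{panel} and $h_t\geq h_{t-1}$,
$$ \Phi_t-\frac{\ip{z}{s_t}}{k+1}=\int_Gh_t(\theta)(1+\ip z\theta)
\geq\int_Gh_{t-1}(\theta)(1+\ip z\theta)\geq\Phi_{t-1}-\frac{\ip{z}{s_{t-1}}}{k+1} . $$
Thus $\|s_t-s_{t-1}\|\leq(k+1)(\Phi_t-\Phi_{t-1})$. We have $s_0=0$ and $\Phi_0=0$, while Jensen's inequality
gives $\Phi_T\leq g_T(0)=\min W_T$. \hfill$\Box$

\subsection{Lines}

For lines, the whole problem reduces to the plane. Projection on the plane through the player and the new line is
used in \cite{BBCCJK} to extend a memoryless strategy. Combined with a change of scale, it extends any strategy.

\begin{theorem}\label{lines}
A $c$-competitive strategy for chasing lines in $\R^2$ yields a $c$-competitive strategy for chasing lines in
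$\R^d$, for every $d\geq2$.
\end{theorem}

\noindent
{\em Proof:}\ Let $K$ be the last request in $\R^d$, $W$ its work function, $x$ the position of the player and
$A$ the cost so far. We simulate a run of the planar strategy, with corresponding data $K',W',x',A'$. We maintain
a similarity $\varphi$ of $K'$ onto $K$, of ratio $r>0$, with $\varphi(x')=x$, and a number $\kappa\geq0$ such
that
\begin{equation}\label{invariant}
W\circ\varphi\geq rW'+\kappa,\qquad A\leq rA'+c\kappa .
\end{equation}
Since $A'\leq c\min W'$, this implies $A\leq c\min W$. At the start, $K$ and $K'$ are the two origins, $r=1$ and
$\kappa=0$.

\medskip \noindent
When a line $\ell$ is requested, let $\pi$ be the orthogonal projection on a plane $\Pi$ containing $x$ and
$\ell$. It multiplies distances on $K$ by some $\tau\in[0,1]$. At the first step we take $\tau=0$. With
$\kappa^+=\kappa+(1-\tau)r\min W'$, we get from (\ref{invariant}) and $A'\leq c\min W'$ that
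$$ W\circ\varphi\geq\tau rW'+\kappa^+,\qquad A\leq\tau rA'+c\kappa^+ . $$

If $\tau>0$, extend $\pi\circ\varphi$ to a similarity $\psi$ of $\R^2$ onto $\Pi$, of ratio $\tau r$. Submit the
line $\psi^{-1}(\ell)$ to the planar strategy, and move to the image of its answer. For $u\in K'$ and
$u'\in\psi^{-1}(\ell)$,
$$ \|\varphi(u)-\psi(u')\|\geq\|\pi\varphi(u)-\psi(u')\|=\tau r\,\|u-u'\|, $$
with equality for $u=x'$. Hence (\ref{invariant}) holds after the move, with $\psi$, $\tau r$, $\kappa^+$ in
place of $\varphi$, $r$, $\kappa$.

If $\tau=0$, then $W\geq\kappa^+$, $A\leq c\kappa^+$ and $\pi(K)=\{x\}$. The new work function is therefore at
least $\kappa^+$ plus the distance to $x$. Start a fresh planar run, with an isometry $\psi$ of $\R^2$ onto $\Pi$
taking $0$ to $x$, and serve $\ell$ as before. Then (\ref{invariant}) holds with $\psi$, $1$, $\kappa^+$.
\hfill$\Box$

\medskip \noindent
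A planar instance is also an instance in $\R^d$, so the optimal ratios are equal. Corollary \ref{Euclid-lower}
and Theorems \ref{flats} and \ref{lines} together prove the Euclidean Theorem.

\section{Other norms and remaining gaps}

The inequality $\lambda(X\oplus_\infty\R)\geq\lambda(X)+1$ also holds, for the norm $\max(\|x\|,|y|)$, by the
classical argument for the cube. Run a chain in $X$, leaving $y$ free, and let $b$ be the length of its optimal
arc. Then request $\pm y=b$, with a random sign. The tension stays at most $1$, the reach increases by $C$, and
the optimal cost is unchanged. With Theorem \ref{plus-one}, it follows that $\rho(X)=\dim X$ for every space
obtained from $\R$ by adding one line at a time, with $\oplus_1$ and $\oplus_\infty$ in any order.

\medskip \noindent
For the Euclidean norm, Corollary \ref{Euclid-lower} and (\ref{Sellke}) place $\rho(\ell_2^d)$ between
$1+(d-1)/\sqrt3$ and $d$. Its exact value remains open for every $d\geq2$, and so does the exact ratio for line
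chasing.

\begin{thebibliography}{99}

\bibitem{AS} A. Antoniadis and K. Schewior, {\em A tight lower bound for online convex optimization with
switching costs}, Proc. WAOA 2017.

\bibitem{AGG} C. J. Argue, A. Gupta and G. Guruganesh, {\em Dimension-free bounds for chasing convex functions},
Proc. COLT 2020, arXiv:2005.14058.

\bibitem{AGGT} C. J. Argue, A. Gupta, G. Guruganesh and Z. Tang, {\em Chasing convex bodies with linear
competitive ratio}, Proc. SODA 2020, arXiv:1905.11877.

\bibitem{BGKPSS} N. Bansal, A. Gupta, R. Krishnaswamy, K. Pruhs, K. Schewior and C. Stein, {\em A 2-competitive
algorithm for online convex optimization with switching costs}, Proc. APPROX 2015.

\bibitem{BBCCJK} M. Bienkowski, J. Byrka, M. Chrobak, C. Coester, {\L}. Je\.z and E. Koutsoupias, {\em Better
bounds for online line chasing}, Proc. MFCS 2019, arXiv:1811.09233.

\bibitem{BKRS} A. Blum, H. Karloff, Y. Rabani and M. Saks, {\em A decomposition theorem for task systems and
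bounds for randomized server problems}, SIAM J. Comput. 30 (2000).

\bibitem{BS} C. Borcea and I. Streinu, {\em Extremal configurations of hinge structures}, arXiv:0812.1375 (2008).

\bibitem{BLLS} S. Bubeck, Y. T. Lee, Y. Li and M. Sellke, {\em Competitively chasing convex bodies}, Proc. STOC
2019, arXiv:1811.00887.

\bibitem{C} N. Christianson, {\em A linear lower bound for convex body chasing in every norm}, arXiv:2610.32670
(2026).

\bibitem{FL} J. Friedman and N. Linial, {\em On convex body chasing}, Discrete Comput. Geom. 9 (1993), 293--321.

\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets, {\em Nonanticipativity and $L^1$-martingales in stochastic
optimization problems}, Math. Programming Study 6 (1976).

\bibitem{Se} S. Seiden, {\em Unfair problems and randomized algorithms for metrical task systems}, Inform. and
Comput. 148 (1999).

\bibitem{S} M. Sellke, {\em Chasing convex bodies optimally}, Proc. SODA 2020, arXiv:1905.11968.

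\end{thebibliography}

\end{document}
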